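\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Metabelian groups, automata and Cartier operators]{Metabelian groups, automata and Cartier operators over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated metabelian group with torsion derived subgroup embeds in a finitely presented metabelian automaton group. Moreover, if $Q$ is a finitely generated abelian group and $M$ is any finitely generated $\Z Q$-module of squarefree exponent, then $M\rtimes Q$ is itself an automaton group. The automata come from Cartier operators on modules over Laurent polynomial rings.
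\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}

Metabelian groups have been among the basic examples of automaton groups ever since Grigorchuk and \.{Z}uk generated $\Z/2\Z\wr\Z$ by a two-state automaton~\cite{GZ01}. Their automaton acts by affine transformations of a power series ring~\cite{GNS00}, and Silva and Steinberg used such transformations to obtain $A\wr\Z$ for every finite abelian group $A$~\cite{SS05}. Finitely presented metabelian examples were given by Bartholdi and \v{S}uni\'{c}~\cite{BS06}, by Bartholdi, Neuhauser and Woess~\cite{BNW08} and by Kochloukova and Sidki~\cite{KS20}. In positive characteristic these constructions use rational functions of a single variable. Accordingly, they produce groups $M\rtimes Q$ in which the module $M$ has Krull dimension one.

In higher dimension, the results known to us concern wreath products and their subgroups. Brunner and Sidki represented free metabelian groups by finite automata~\cite{BrS02}. Dantas and Sidki realized $\Z/p\Z\wr\Z^d$ as an automaton group~\cite{DS18}, and Dantas, Santos and Sidki realized further wreath products, including $\Z\wr\Z$, by allowing actions that are not transitive on the alphabet~\cite{DSS21}. The base group of a wreath product is a permutation module. A general finitely generated module over $\F_p[\Z^d]$ can be supported on any subvariety of a torus, with arbitrary singularities and embedded components.

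It is natural to ask whether every finitely generated metabelian group acts faithfully on a rooted tree by finite automata. Here we answer this question in positive characteristic, with no restriction on the module. We prove that $M\rtimes Q$ is an automaton group whenever $Q$ is finitely generated abelian and $M$ is a finitely generated $\Z Q$-module of squarefree exponent (Theorem~\ref{thm:squarefree}). If the exponent is prime, then the action can be taken transitive on the alphabet. Our main result is that every finitely generated metabelian group with torsion derived subgroup embeds in a finitely presented metabelian automaton group (Theorem~\ref{thm:main}). For these groups this strengthens the embedding theorem of Baumslag and Remeslennikov~\cite{Bau73,Rem73}. It follows that every finitely generated metabelian linear group over a field of positive characteristic is a subgroup of an automaton group. We do not settle the question in characteristic zero; see Remark~\ref{rem:zero}.

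The idea is to let the automaton read the digits of an element of $Q$, while a Cartier operator shortens the element of $M$. That Cartier operators give rise to finite automata goes back to Christol's theorem on algebraic power series~\cite{Chr79}, which Denef and Lipshitz extended to several variables and to coefficients modulo $p^k$~\cite{DL87}. The contraction estimate that we need is a form of the one used by Anderson~\cite{And00}, and the operators that we put on injective hulls are familiar in characteristic $p$ from the theory of Cartier modules~\cite{BB11}. The constructions of~\cite{DS18,DSS21} are the closest to ours, and the use of several virtual endomorphisms at once is taken from the latter.

Section~\ref{sec:automata} recalls how automata arise from virtual endomorphisms. In Section~\ref{sec:cartier} we show that $M\rtimes Q$ is an automaton group as soon as $M$ is torsion and has enough Cartier operators. Section~\ref{sec:modules} constructs these operators and proves the results stated above. We finish with examples.

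%--------------------------------------------------------------------
\section{Automata}\label{sec:automata}

General references for this section are~\cite{GNS00,Nek05}. A \emph{finite automaton} over a finite alphabet $X$ consists of a finite set $S$ of states and a map $S\times X\to X\times S$, which we write as $(s,t)\mapsto(s(t),s|_t)$. Each state acts on the set $X^*$ of finite words by the rule
\begin{equation}\label{eq:action}
s(tv)=s(t)\,s|_t(v)\qquad(t\in X,\ v\in X^*).
\end{equation}
If every state permutes $X$, then the states act as automorphisms of the rooted tree $X^*$. A group isomorphic to the group that they generate is called an \emph{automaton group}. We call it a \emph{transitive} automaton group if the automaton can be chosen so that the group is transitive on $X$.

A \emph{virtual endomorphism} of a group $G$ is a homomorphism $\varphi\colon H\to G$ defined on a subgroup $H$ of finite index. The following lemma is standard; see~\cite{Nek05} for one virtual endomorphism and~\cite{DSS21} for several.

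\begin{lemma}\label{lem:virtual}
Let $\varphi_i\colon H_i\to G$, for $1\le i\le l$, be virtual endomorphisms, and let $T_i$ be a left transversal of $H_i$ containing $1$. Let $X$ be the disjoint union of the $T_i$. For $g\in G$ and $t\in T_i$, write $gt=t'h$ with $t'\in T_i$ and $h\in H_i$, and put
\[g(t)=t',\qquad g|_t=\varphi_i(h).\]
Suppose that:
\begin{enumerate}
\item the only normal subgroup $K$ of $G$ with $K\le H_i$ and $\varphi_i(K)\le K$ for all $i$ is the trivial subgroup;
\item $G$ has a finite generating set $S$ with $s|_t\in S$ for all $s\in S$ and $t\in X$.
\end{enumerate}
Then $G$ is an automaton group. If $l=1$, then it is a transitive automaton group.
\end{lemma}

\begin{proof}
The definitions give $(gg')(t)=g(g'(t))$ and $(gg')|_t=g|_{g'(t)}\,g'|_t$. By induction on word length, the rule \eqref{eq:action} therefore defines an action of $G$ on $X^*$. Let $K$ be its kernel and let $g\in K$. Since $g$ fixes the letter $1\in T_i$, we have $g\in H_i$. Since it fixes every word beginning with this letter, $\varphi_i(g)=g|_1$ belongs to $K$. Thus the action is faithful by (1). By (2), the set $S$ is the state set of a finite automaton generating the image of $G$. The orbits of $G$ on $X$ are the sets $T_i$.
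\end{proof}

We shall also need to pass to finite extensions.

\begin{lemma}\label{lem:finiteindex}
Let $G$ be a finitely generated group. If a subgroup of finite index in $G$ embeds in an automaton group, then so does $G$.
\end{lemma}

\begin{proof}
Suppose that a subgroup of index $n$ embeds in an automaton group $\Gamma$ over the alphabet $X$. Then $G$ embeds in $\Gamma^n\rtimes\Sym(n)$. Identify a word over $\{1,\ldots,n\}\times X$ with a pair of words of equal length, and let $(\gamma_1,\ldots,\gamma_n)\pi$ act by
\[(j_1j_2\cdots j_m,\ v)\longmapsto\bigl(\pi(j_1)j_2\cdots j_m,\ \gamma_{\pi(j_1)}(v)\bigr).\]
This action is faithful and each element is computed by a finite automaton. The union of the automata for the generators of $G$ generates a group containing $G$.
\end{proof}

%--------------------------------------------------------------------
\section{Cartier operators and metabelian groups}\label{sec:cartier}

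Throughout this section, $Q=F\times\Z^d$ with $F$ a finite abelian group, and $M$ is a finitely generated $\Z Q$-module that is torsion as an abelian group. We write the elements of $\Z^d\le Q$ as monomials $x^a=x_1^{a_1}\cdots x_d^{a_d}$ and put $\|a\|=\max_j|a_j|$. Thus $M$ is also a finitely generated module over
\[R=\Z[x_1^{\pm1},\ldots,x_d^{\pm1}].\]
The multiplication in $M\rtimes Q$ is $(m,u)(m',u')=(m+um',uu')$.

A \emph{Cartier operator of degree $q\ge2$} on an $R$-module is an additive map $\kappa$ from the module to itself such that
\begin{equation}\label{eq:cartier}
\kappa(x^{qa}m)=x^a\kappa(m)
\end{equation}
for all $m$ and all $a\in\Z^d$. No compatibility with $F$ is required. A family of Cartier operators is \emph{nondegenerate} if no nonzero $R$-submodule is annihilated by all of its members. We use the same word for a single operator.

Put $I_q=\{0,\ldots,q-1\}^d$. It follows from \eqref{eq:cartier} that
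\begin{equation}\label{eq:image}
\kappa(Rm)=\sum_{r\in I_q}R\,\kappa(x^rm).
\end{equation}
In particular, $\kappa$ takes submodules to submodules, and finitely generated submodules to finitely generated submodules. Hence if $\kappa$ is nondegenerate of degree $q$, then $\kappa^e$ is nondegenerate of degree $q^e$ for each $e\ge1$.

Choose a finite $F$-invariant subgroup $B\le M$ that generates $M$ over $R$. This is possible because $M$ is torsion. For a real number $n\ge0$, let
\[M(n)=\sum_{\|a\|\le n}x^aB.\]
These are finite $F$-invariant subgroups, and their union is $M$.

\begin{lemma}\label{lem:contraction}
Let $\kappa$ be a Cartier operator of degree $q$ on $M$. Then there is a constant $c\geq 0$ such that $\kappa(M(n))\subseteq M(n/q+c)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Choose $c$ so that $M(c)$ contains the finite set $\kappa(M(q))$. If $\|a\|\le n$, then by rounding toward zero we can write $a=qb+r$ with $\|b\|\le n/q$ and $\|r\|<q$. Then
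\[\kappa(x^aB)=x^b\kappa(x^rB)\subseteq x^bM(c)\subseteq M(n/q+c).\qedhere\]
\end{proof}

This estimate will be used twice: first to obtain a faithful action, and then to bound the number of states.

\begin{proposition}\label{prop:cofinite}
Let $\kappa_1,\ldots,\kappa_l$ be a nondegenerate family of Cartier operators on $M$. Then $M$ has a $\Z Q$-submodule $M'$ of finite index that contains no nonzero $R$-submodule invariant under all the $\kappa_i$.
\end{proposition}

\begin{proof}
Let $q_i$ be the degree of $\kappa_i$, and let $c$ be a constant for which Lemma~\ref{lem:contraction} holds for every $\kappa_i$. We claim that each nonzero invariant $R$-submodule $K$ meets $M(2c+2)$ nontrivially. Let $n\geq 0$ be the least integer for which $K\cap M(n)$ contains an element $m\ne0$. By nondegeneracy and \eqref{eq:image}, there are $i$ and $r\in I_{q_i}$ with $\kappa_i(x^rm)\ne0$. This element lies in $K$. It also lies in $M(n/q_i+1+c)$, because $x^rm\in M(n+q_i)$. The minimality of $n$ gives $n\le n/2+1+c$, which proves the claim.

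It remains to find a submodule of finite index that meets the finite set $M(2c+2)$ only in $0$. Given $0\ne m\in M$, choose a maximal ideal $\mathfrak m$ of $\Z Q$ containing the annihilator of $m$. Then $m$ is nonzero in the localization $M_{\mathfrak m}$, and so $m\notin\mathfrak m^jM$ for some $j$ by Krull's intersection theorem. The quotient $M/\mathfrak m^jM$ is finite, since a field that is finitely generated as a ring is finite. We may therefore take $M'$ to be an intersection of finitely many submodules of this form.
\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $M$ has a nondegenerate family $\kappa_1,\ldots,\kappa_l$ of Cartier operators, with $l\geq 1$. Then $M\rtimes Q$ is an automaton group. If $l=1$, then it is a transitive automaton group.
\end{theorem}

\begin{proof}
Let $G=M\rtimes Q$, let $q_i$ and $c$ be as in the previous proof, and let $M'$ be any submodule satisfying the conclusion of Proposition~\ref{prop:cofinite}. Define
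\[H_i=\{(m,x^{q_ib}):m\in M',\ b\in\Z^d\},\qquad\varphi_i(m,x^{q_ib})=(\kappa_i(m),x^b).\]
By \eqref{eq:cartier}, $\varphi_i$ is a homomorphism. If $Y$ is a transversal of $M'$ in $M$ containing $0$, then
\[T_i=\{(y,fx^r):y\in Y,\ f\in F,\ r\in I_{q_i}\}\]
is a finite left transversal of $H_i$ in $G$. We verify the two conditions of Lemma~\ref{lem:virtual}.

Let $K$ be a normal subgroup with $K\le H_i$ and $\varphi_i(K)\le K$ for all $i$. If $(m,x^a)\in K$, then repeated application of $\varphi_1$ shows that $a$ is divisible by every power of $q_1$, and so $a=0$. Hence $K\subseteq M'$. Being normal, $K$ is an $R$-submodule, and it is invariant under every $\kappa_i$. Thus $K$ is trivial.

Next let $g=(m,f_0x^a)$ with $f_0\in F$, and let $t=(y,fx^r)\in T_i$. Define $y'\in Y$, $r'\in I_{q_i}$ and $b\in\Z^d$ by
\[y'\equiv m+f_0x^ay\pmod{M'},\qquad a+r=r'+q_ib.\]
Multiplying out $gt$, we find that
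\begin{align}
g(t)&=(y',f_0fx^{r'}),\label{eq:output}\\
g|_t&=\Bigl(\kappa_i\bigl((f_0f)^{-1}x^{-r'}(m+f_0x^ay-y')\bigr),\ x^b\Bigr).\label{eq:transition}
\end{align}
Choose $n\ge2c+2$ with $Y\subseteq M(n-1)$ and put
\[S=\{(m,f_0x^a):m\in M(n),\ f_0\in F,\ \|a\|\le1\}.\]
This set is finite. It contains $B$, $F$ and $x_1,\ldots,x_d$, so it generates $G$. Suppose that $g\in S$. The coordinates of $a+r$ lie between $-1$ and $q_i$, whence $\|b\|\le1$. Also $m+f_0x^ay-y'\in M(n)$, so the argument of $\kappa_i$ in \eqref{eq:transition} lies in $M(n+q_i)$. By Lemma~\ref{lem:contraction}, its image lies in $M(n/q_i+1+c)\subseteq M(n)$. Therefore $g|_t\in S$, as required.
\end{proof}

%--------------------------------------------------------------------
\section{Modules with nondegenerate Cartier operators}\label{sec:modules}

We now supply the operators needed in Theorem~\ref{thm:criterion}. The commutative algebra that we use can be found in~\cite{Eis95}. Recall that a finitely generated module $M$ over a Noetherian ring has a finite set $\Ass M$ of associated primes. Their union is the set of zero divisors on $M$, and every nonzero submodule contains an element whose annihilator is one of them. Recall also that the injective hull of the residue field of an Artinian local ring is finitely generated, and that up to isomorphism it is the only injective module with simple socle.

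Fix a prime $p$ and an integer $k\ge1$, and let
\[R_k=(\Z/p^k\Z)[x_1^{\pm1},\ldots,x_d^{\pm1}].\]
Let $\sigma$ be the ring endomorphism of $R_k$ with $\sigma(x_j)=x_j^p$. A Cartier operator of degree $p$ on an $R_k$-module is then an additive map satisfying $\kappa(\sigma(h)m)=h\kappa(m)$ for all $h\in R_k$. Since $\sigma(h)\equiv h^p\pmod p$, we have
\begin{equation}\label{eq:lift}
\sigma(h^q)=h^{pq}\qquad\text{whenever }p^{k-1}\mid q.
\end{equation}

Let $P=(h_1,\ldots,h_s)$ be a prime ideal of $R_k$ and let $q=p^e$ with $e\ge k$. We put
\[J=(h_1^q,\ldots,h_s^q),\qquad A_P=(R_k)_P/J(R_k)_P.\]
The ring $A_P$ is Artinian and local. We write $E_P$ for the injective hull of its residue field, suppressing the dependence on $q$.

\begin{proposition}\label{prop:hull}
The $R_k$-module $E_P$ has a nondegenerate Cartier operator of degree $p$.
\end{proposition}

\begin{proof}
Write $A=A_P$ and $E=E_P$, and let $K$ be the residue field. As $p\in P$, we have $\sigma^{-1}(P)=P$. Also $\sigma(J)\subseteq J$ by \eqref{eq:lift}. So $\sigma$ induces a local endomorphism of $A$. For $h\notin P$, equation \eqref{eq:lift} gives $h^{-1}=h^{pq-1}\sigma(h^{-q})$, and consequently
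\begin{equation}\label{eq:finite}
A=\sum_{r\in I_p}\sigma(A)x^r.
\end{equation}

For an $A$-module $N$, let $\sigma_*N$ denote $N$ with $a\in A$ acting as $\sigma(a)$. Consider $E'=\Hom_A(\sigma_*A,E)$. Its elements are the additive maps $\psi\colon A\to E$ with $\psi(\sigma(a)b)=a\psi(b)$. We make it an $A$-module by $(a\psi)(b)=\psi(ab)$. Evaluation at $1$ gives a natural bijection
\[\Hom_A(N,E')\cong\Hom_A(\sigma_*N,E).\]
The right hand side is exact in $N$, so $E'$ is injective. Taking $N=K$ identifies the socle of $E'$ with the dual of $K$ as a vector space over its subfield $\sigma(K)$. By \eqref{eq:finite}, the degree $[K:\sigma(K)]$ is finite, so this dual is one-dimensional over $K$. Hence there is an isomorphism of $A$-modules $\theta\colon E\to E'$.

Define $\kappa(z)=\theta(z)(1)$. Then $\kappa(az)=\theta(z)(a)$ for $a\in A$, and in particular $\kappa(\sigma(a)z)=a\kappa(z)$. Thus $\kappa$ is a Cartier operator of degree $p$. If $\kappa$ vanishes on $R_kz$, then it vanishes on $Az$ by \eqref{eq:finite}. This means that $\theta(z)=0$, and so $z=0$.
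\end{proof}

Now let $M$ be a finitely generated $R_k$-module. For $P\in\Ass M$, let $\Sigma_P$ be the socle of the localization $M_P$, and let $n_P$ be its dimension over the residue field. Since $\Sigma_P$ has finite length, Krull's intersection theorem shows that $\Sigma_P\cap JM_P=0$ once $q$ is large. Fix one $q=p^e$, with $e\geq k$, for which this holds for all $P\in\Ass M$.

Put $V_P=E_P^{n_P}$. By injectivity, an isomorphism from $\Sigma_P$ onto the socle of $V_P$ extends to an $A_P$-linear map $M_P/JM_P\to V_P$. Composing with the natural map from $M$, we obtain an $R_k$-linear map
\[\iota_P\colon M\longrightarrow V_P.\]
An element of $M$ with annihilator $P$ becomes a nonzero element of $\Sigma_P$ after localization. Therefore
\begin{equation}\label{eq:detect}
\iota_P(m)\ne0\quad\text{if the annihilator of $m$ is $P$.}
\end{equation}
Applying Proposition~\ref{prop:hull} in each coordinate gives a nondegenerate Cartier operator $\kappa_P$ of degree $p$ on $V_P$.

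\begin{proposition}\label{prop:envelope}
Every finitely generated $R_k$-module $M$ embeds in a finitely generated $R_k$-module $L$ having a nondegenerate Cartier operator. Moreover, $L$ can be chosen so that each element of $R_k$ annihilating $M$ acts nilpotently on $L$.
\end{proposition}

\begin{proof}
For $P\in\Ass M$, choose a finitely generated $R_k$-submodule $L_P$ of $V_P$ that contains $\iota_P(M)$ and generates $V_P$ over $A_P$. Every element of $V_P$ can be multiplied into $L_P$ by an element of $R_k\setminus P$. Since $\kappa_P(L_P)$ is finitely generated, there is $s_P\notin P$ with $s_P\kappa_P(L_P)\subseteq L_P$. As $s_P$ acts invertibly on $V_P$, the map $z\mapsto s_P\kappa_P(z)$ is a nondegenerate Cartier operator of degree $p$ on $L_P$.

Let $L=\bigoplus_PL_P$, with the direct sum of these operators. This operator is nondegenerate, because a nonzero submodule has a nonzero projection to some summand. By \eqref{eq:detect}, the kernel of $(\iota_P)_P\colon M\to L$ contains no element with prime annihilator, so it is zero. Finally, an element annihilating $M$ lies in each $P\in\Ass M$, and a power of $P$ annihilates $L_P$.
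\end{proof}

When $k=1$, there is no need to enlarge the module.

\begin{proposition}\label{prop:primefield}
Every finitely generated $R_1$-module $M$ has a nondegenerate Cartier operator.
\end{proposition}

\begin{proof}
Let $P\in\Ass M$. In characteristic $p$ we have $\sigma^e(h)=h^q\in J$ for all $h\in P$. Hence $h\kappa_P^e(z)=\kappa_P^e(h^qz)=0$ for $z\in V_P$. In other words, $\kappa_P^e$ takes values in the socle of $V_P$.

Choose elements of $M$ whose images form a basis of $\Sigma_P$. After multiplying them by a suitable element outside $P$, we may assume that they are annihilated by $P$. They then freely generate an $R_1/P$-submodule $D_P$ of $M$. The map $\iota_P$ is injective on $D_P$, and $\iota_P(D_P)$ spans the socle of $V_P$ over the residue field. Since $\kappa_P^e(\iota_P(M))$ is finitely generated, it is multiplied into $\iota_P(D_P)$ by some $s_P\notin P$. We can thus define $\lambda_P\colon M\to D_P$ by
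\[\iota_P(\lambda_P(m))=s_P\,\kappa_P^e(\iota_P(m)).\]
This is a Cartier operator of degree $q$ on $M$. By \eqref{eq:detect} and the nondegeneracy of $\kappa_P^e$, it does not vanish on $R_1m$ when the annihilator of $m$ is $P$.

The sum of the $D_P$ in $M$ is direct. Indeed, suppose that $\sum_Pm_P=0$ with $m_P\in D_P$ not all zero, and let $P$ be minimal among the primes with $m_P\ne0$. None of the other such primes is contained in $P$, so some $h\notin P$ lies in all of them. Then $hm_P=0$, which is impossible because $D_P$ is free over the domain $R_1/P$.

It follows that the kernel of $\lambda=\sum_P\lambda_P$ is the intersection of the kernels of the $\lambda_P$. Every nonzero submodule contains an element with annihilator in $\Ass M$, so $\lambda$ is nondegenerate.
\end{proof}

A finitely generated $R$-module that is torsion as an abelian group is the direct sum of finitely many primary components, one for each prime dividing its exponent. If each component has a nondegenerate Cartier operator, then extending these operators by zero on the other components gives a nondegenerate family. Combining Proposition~\ref{prop:primefield} with Theorem~\ref{thm:criterion} therefore yields our first result.

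\begin{theorem}\label{thm:squarefree}
Let $Q$ be a finitely generated abelian group and let $M$ be a finitely generated $\Z Q$-module of squarefree exponent. Then $M\rtimes Q$ is an automaton group. If the exponent is prime, then $M\rtimes Q$ is a transitive automaton group.
\end{theorem}

To obtain finite presentations we use the following criterion of Bieri and Strebel~\cite{BiS80}.

\begin{theorem}[Bieri--Strebel]\label{thm:bs}
Let $L$ be a finitely generated $\Z[\Z^n]$-module. Suppose that for each nonzero homomorphism $\chi\colon\Z^n\to\mathbb R$ there is an element of $\Z[\Z^n]$ that acts as the identity on $L$ and on whose support $\chi$ is either everywhere positive or everywhere negative. Then $L\rtimes\Z^n$ is finitely presented.
\end{theorem}

We can now prove the main theorem. The localization in the second paragraph of the proof is Baumslag's device from~\cite{Bau73}.

\begin{theorem}\label{thm:main}
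Let $G$ be a finitely generated metabelian group whose derived subgroup $G'$ is torsion. Then $G$ embeds in a finitely presented metabelian automaton group $\Gamma$. If $G'$ is a $p$-group, then $\Gamma$ can be taken to be a transitive automaton group.
\end{theorem}

\begin{proof}
The abelian group $G'$ is generated by the conjugates of finitely many commutators, so it has finite exponent. Let $Q=G/G'=F\times\Z^d$ with $F$ finite. By the Kaloujnine--Krasner theorem, $G$ embeds in the unrestricted wreath product $(G')^Q\rtimes Q$. Let $M$ be the $\Z Q$-submodule of $(G')^Q$ generated by the first coordinates of a finite generating set of $G$. Then $G\le M\rtimes Q$, and the exponent of $M$ divides that of $G'$.

For a prime $\ell$, let $\Phi_\ell(T)=1+T+\cdots+T^{\ell-1}$. By the Euclidean algorithm on the exponents, any two of these polynomials generate the unit ideal of $\Z[T]$. So, for each $j$, a prime ideal of $R$ contains at most one of the elements $\Phi_\ell(x_j)$. Since $M$ has finitely many associated primes over $R$, we can choose $\ell$ so that no $\Phi_\ell(x_j)$ is a zero divisor on $M$. Let $N$ be the localization of $M$ obtained by inverting $\Phi_\ell(x_1),\ldots,\Phi_\ell(x_d)$. Adjoin free abelian generators $y_1,\ldots,y_d$ to $Q$, and let $y_j$ act on $N$ as $\Phi_\ell(x_j)$. Then $N$ is a finitely generated module over the group $\widetilde Q=F\times\Z^{2d}$, it has the same exponent as $M$, and $M\rtimes Q\le N\rtimes\widetilde Q$.

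Apply Proposition~\ref{prop:envelope}, in $2d$ variables, to the primary components of $N$. This embeds $N$ in a finitely generated $\Z[\Z^{2d}]$-module $L$ of finite exponent that has a nondegenerate family of Cartier operators. The family has one member for each relevant prime. Each element
\[w_j=y_j-\Phi_\ell(x_j)\]
annihilates $N$, and so acts nilpotently on $L$. To restore the action of $F$, let $L^F$ be the module of maps $\psi\colon F\to L$, with $\Z^{2d}$ acting on the values and with $(f_0\psi)(f)=\psi(ff_0)$. Sending $m\in N$ to the map $f\mapsto fm$ is an embedding of $\Z\widetilde Q$-modules. Thus $G$ embeds in the metabelian group
\[\Gamma=L^F\rtimes\widetilde Q.\]
The Cartier operators act on $L^F$ coordinatewise and remain a nondegenerate family. By Theorem~\ref{thm:criterion}, $\Gamma$ is an automaton group, and it is a transitive one if only one prime occurs.

It remains to show that the finite index subgroup $L^F\rtimes\Z^{2d}$ is finitely presented. Let $\chi\colon\Z^{2d}\to\mathbb R$ be nonzero, and choose $j$ so that $\alpha=\chi(x_j)$ and $\beta=\chi(y_j)$ are not both zero. The values of $\chi$ on the monomials of $w_j$ are
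\[\beta,\ 0,\ \alpha,\ 2\alpha,\ \ldots,\ (\ell-1)\alpha.\]
Either the least or the greatest of these values occurs only once. This is clear if $\alpha=0$. If $\alpha\ne0$, then the last $\ell\ge2$ values are distinct, and $\beta$ can coincide with at most one of them. All coefficients of $w_j$ are $\pm1$. Hence $w_j=\pm u(1-\mu)$, where $u$ is a monomial and $\chi$ is either positive or negative throughout the support of $\mu$. If $w_j^n$ annihilates $L$, then $1-(1-\mu)^n$ acts as the identity on $L^F$, and $\chi$ has the same strict sign on its support. Theorem~\ref{thm:bs} now applies.
\end{proof}

\begin{corollary}
Every finitely generated virtually metabelian linear group over a field of positive characteristic embeds in an automaton group.
\end{corollary}

\begin{proof}
By the Lie--Kolchin--Mal'cev theorem, such a group has a metabelian subgroup of finite index that is triangularizable over the algebraic closure of the field. The derived subgroup of this subgroup is unipotent, and hence torsion. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:finiteindex}.
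\end{proof}

%--------------------------------------------------------------------
\section{Examples}

The basic Cartier operator of degree $p$ on $R_k$ is the additive map $\Lambda$ that sends $x^a$ to $x^{a/p}$ if $a\in p\Z^d$, and to $0$ otherwise. It is nondegenerate because
\begin{equation}\label{eq:digits}
h=\sum_{r\in I_p}x^r\,\sigma\bigl(\Lambda(x^{-r}h)\bigr)\qquad(h\in R_k).
\end{equation}

\begin{example}\label{ex:lamplighter}
We first work out the automaton in the smallest case. Let $M=\F_2[x^{\pm1}]$, $Q=\Z$ and $\kappa=\Lambda$. A nonzero $\Lambda$-invariant ideal contains a nonzero polynomial, and by \eqref{eq:digits} such a polynomial of least degree is constant. So we may take $M'=(x-1)$ and $Y=\{0,1\}$. Write the letter $(y,x^r)$ as $yr$, and put
\[e=(0,1),\qquad b=(1,1),\qquad t=(0,x),\qquad s=(1,x).\]
Equations \eqref{eq:output} and \eqref{eq:transition} show that these four elements are the states of an automaton, which is displayed in Table~\ref{tab:lamplighter}. It generates $\Z/2\Z\wr\Z$. On the second coordinates of the letters, $t$ acts as the binary adding machine.

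\begin{table}[htbp]
\begin{tabular}{|c||c|c|c|c|}
\hline
state $\backslash$ letter & $00$ & $01$ & $10$ & $11$\\
\hline\hline
$e$ & $00,\ e$ & $01,\ e$ & $10,\ e$ & $11,\ e$\\
\hline
$b$ & $10,\ e$ & $11,\ e$ & $00,\ e$ & $01,\ e$\\
\hline
$t$ & $01,\ e$ & $00,\ t$ & $11,\ b$ & $10,\ s$\\
\hline
$s$ & $11,\ e$ & $10,\ t$ & $01,\ b$ & $00,\ s$\\
\hline
\end{tabular}
\medskip
\caption{The output letter and the next state in Example~\ref{ex:lamplighter}.}\label{tab:lamplighter}
\end{table}
\end{example}

\begin{example}
Here is a module of Krull dimension two that is not a permutation module. Let
\[M=\F_2[x^{\pm1},y^{\pm1},(1+x+y)^{-1}],\]
with the generators of $Q=\Z^3$ acting by multiplication by $x$, $y$ and $1+x+y$. Each $h\in M$ has a unique expression
\[h=h_0^2+xh_1^2+yh_2^2+xyh_3^2\qquad(h_i\in M),\]
and $\kappa(h)=h_0$ is a nondegenerate Cartier operator of degree $2$. As in Example~\ref{ex:lamplighter}, every nonzero invariant ideal contains $1$. We may therefore take for $M'$ the kernel of evaluation at $x=y=1$, which has index $2$. Hence $M\rtimes\Z^3$ is a transitive automaton group over an alphabet of $2\cdot2^3=16$ letters.
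\end{example}

\begin{example}\label{ex:hypersurface}
For a hypersurface, a module as in Proposition~\ref{prop:envelope} can be written down directly. Let $w\in R_k$ be nonzero modulo $p$, so that $w$ is not a zero divisor, and put $n=p^{k-1}$. Multiplication by $w^{n-1}$ embeds $R_k/(w)$ in $L=R_k/(w^n)$. By \eqref{eq:lift}, the formula
\[\kappa(h)=\Lambda\bigl(w^{(p-1)n}h\bigr)\]
defines a Cartier operator on $L$. If $\kappa$ vanishes on the submodule generated by $h$, then \eqref{eq:digits} shows that $w^{(p-1)n}h$ is divisible by $\sigma(w^n)=w^{pn}$. Thus $h=0$ in $L$, and $\kappa$ is nondegenerate.
\end{example}

\begin{remark}\label{rem:zero}
Baumslag's group $\Z[x^{\pm1},(1+x)^{-1}]\rtimes\Z^2$ from~\cite{Bau72} is torsion-free. Taking $w=x_2-x_1-1$ in Example~\ref{ex:hypersurface} embeds each of its reductions modulo $p^k$ in an automaton group. However, the automata depend on $k$, and they do not combine to give a finite automaton. We do not know whether Baumslag's group itself embeds in an automaton group.
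\end{remark}

\begin{thebibliography}{BNW08}

\bibitem[And00]{And00}
G.~W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000).

\bibitem[BNW08]{BNW08}
L.~Bartholdi, M.~Neuhauser and W.~Woess, \emph{Horocyclic products of trees}, J. Eur. Math. Soc. \textbf{10} (2008).

\bibitem[B\v{S}06]{BS06}
L.~Bartholdi and Z.~\v{S}uni\'{c}, \emph{Some solvable automaton groups}, Contemp. Math. \textbf{394} (2006).

\bibitem[Bau72]{Bau72}
G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972).

\bibitem[Bau73]{Bau73}
G.~Baumslag, \emph{Subgroups of finitely presented metabelian groups}, J. Austral. Math. Soc. \textbf{16} (1973).

\bibitem[BiS80]{BiS80}
R.~Bieri and R.~Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980).

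\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011).

\bibitem[BrS02]{BrS02}
A.~M. Brunner and S.~N. Sidki, \emph{Wreath operations in the group of automorphisms of the binary tree}, J. Algebra \textbf{257} (2002).

\bibitem[Chr79]{Chr79}
G.~Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979).

\bibitem[DSS21]{DSS21}
A.~C. Dantas, T.~M.~G. Santos and S.~N. Sidki, \emph{Intransitive self-similar groups}, J. Algebra \textbf{567} (2021).

\bibitem[DS18]{DS18}
A.~C. Dantas and S.~N. Sidki, \emph{On state-closed representations of restricted wreath product of groups $G_{p,d}=C_p\wr C^d$}, J. Algebra \textbf{500} (2018).

\bibitem[DL87]{DL87}
J.~Denef and L.~Lipshitz, \emph{Algebraic power series and diagonals}, J. Number Theory \textbf{26} (1987).

\bibitem[Eis95]{Eis95}
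D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[GNS00]{GNS00}
R.~I. Grigorchuk, V.~V. Nekrashevich and V.~I. Sushchanski\u{\i}, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. \textbf{231} (2000).

\bibitem[G\.{Z}01]{GZ01}
R.~I. Grigorchuk and A.~\.{Z}uk, \emph{The lamplighter group as a group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata \textbf{87} (2001).

\bibitem[KS20]{KS20}
D.~H. Kochloukova and S.~N. Sidki, \emph{Self-similar groups of type $FP_n$}, Geom. Dedicata \textbf{204} (2020).

\bibitem[Nek05]{Nek05}
V.~Nekrashevych, \emph{Self-similar groups}, Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

\bibitem[Rem73]{Rem73}
V.~N. Remeslennikov, \emph{On finitely presented groups}, Proc. Fourth All-Union Symposium on the Theory of Groups, Novosibirsk, 1973.

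\bibitem[SS05]{SS05}
P.~V. Silva and B.~Steinberg, \emph{On a class of automata groups generalizing lamplighter groups}, Internat. J. Algebra Comput. \textbf{15} (2005).

\end{thebibliography}

\end{document}
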